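# A short solution of the Busemann–Petty problem in complex hyperbolic space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dann proved that the Busemann–Petty problem in complex hyperbolic $n$-space has an affirmative answer for $n\le 2$ and a negative answer for $n\ge3$. We give a short proof by calculus. One construction covers every $n\geq 3$, and it gives more: a convex body whose central complex sections of all dimensions $2,\dots,n-1$ are smaller than those of a ball can have arbitrarily many times the volume of that ball.

## 1. Introduction

We use the ball model $B=\{z\in\mathbb C^n:|z|<1\}$ of complex hyperbolic space, and write $S=\partial B$. A *body* is a compact subset of $B$ with non-empty interior. A body $K$ is *circular* (or $R_\theta$-invariant) if $e^{i\theta}K=K$ for all real $\theta$. For a complex linear subspace $E$ of dimension $k$, the hyperbolic volume of $K\cap E$ is

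$$V_k(K\cap E)=c_k\int_{K\cap E}\frac{dz}{(1-|z|^2)^{k+1}},$$

where $dz$ is Lebesgue measure on $E$. The normalizing constants $c_k>0$ play no role.

**The problem.** Let $K,L$ be circular convex bodies with $V_{n-1}(K\cap H)\le V_{n-1}(L\cap H)$ for every complex hyperplane $H$ through $0$. Must $V_n(K)\le V_n(L)$?

Here "convex" may mean convex in the Euclidean sense, as in the preprint version of [2], or geodesically convex, as in [3]. We treat both meanings. We take $n\ge2$: for $n=1$ the only hyperplane is $\{0\}$, so there are no sections to compare. That degenerate case, in which all the bodies are concentric discs, is counted as trivial in [2].

**Theorem 1 (Dann).** *With either meaning of convexity, the answer is affirmative for $n=2$ and negative for every $n\ge3$.*

### Previous work

Dann's proof [2] follows the methods of Yaskin [11] for real hyperbolic space and of Koldobsky, König and Zymonopoulou [7] for $\mathbb C^n$. It reduces the problem to the positive definiteness of a certain distribution, using a spherical Parseval formula and a perturbation argument in the tradition of Lutwak [9]. For $n=2$ and $n=3$, the Fourier transform of this distribution is computed from parallel section functions. For $n\ge4$, the proof imports the Euclidean counterexamples of [7].

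In [3], Dann used the same Fourier method to construct a counterexample for each fixed section dimension $2\le k\le n-1$. To my knowledge, these are the only previous proofs.

### What is new

We prove the following stronger form of the negative answer directly.

**Theorem 2.** *Let $n\ge3$ and $A\ge1$. There are a circular body $K$ with smooth boundary and a ball $L\subset B$ centered at $0$, both convex in both senses, such that*

$$V_k(K\cap E)<V_k(L\cap E)$$

*for every complex subspace $E$ of every dimension $2\le k\le n-1$, while*

$$V_n(K)>A\,V_n(L).$$

The key observation is that convexity imposes no restriction in this problem. There is a radial enlargement that preserves all the volume ratios in question and eventually makes *every* smooth circular star body convex. So it suffices to compare a ball with a star body, and a smaller ball carrying a tall thin ridge will do.

The proof uses no Fourier analysis, intersection bodies, approximation or Euclidean counterexample, and it needs no separate argument for $n=3$. The only outside facts are the standard descriptions of the volume and the geodesics of $B$.

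Two features of Theorem 2 also appear to be new. A single pair of bodies works for all $k$ at once, and the volume ratio is unbounded in each fixed dimension. In contrast, for symmetric convex bodies in $\mathbb R^n$ the corresponding ratio is bounded by an absolute constant, as a consequence of [6]. It is at most $\sqrt n$ when one arbitrary even continuous density is used to measure both the bodies and their hyperplane sections [8].

The substitution $r^2/(1-r^2)$ used below appears in [2, 3]. It corresponds to the standard symplectic identification of $B$ with $\mathbb C^n$ (see McDuff [10]). Non-convex counterexamples to the Euclidean problem go back to Busemann [1]. No novelty is claimed for the argument in Section 2; compare [3, 5].

## 2. The case $n=2$

Let $K$ be circular and convex in either sense. If $z\in K$, then $-z\in K$. The segment $[-z,z]$ is a geodesic in both geometries, so it lies in $K$. Hence $K$ meets each complex line through $0$ in a closed disc centered at $0$. The same holds for $L$.

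For $n=2$ these lines are exactly the hyperplanes $H$. The hyperbolic area of a centered disc is strictly increasing in its radius. So the hypothesis gives $K\cap H\subset L\cap H$ for every $H$. Therefore $K\subset L$, and $V_2(K)\le V_2(L)$. $\square$

## 3. Enlargement preserves volume ratios and creates convexity

Call $f:S\to(0,\infty)$ a *profile* if it is smooth and $f(e^{i\theta}u)=f(u)$ for all $\theta$ and $u$. A profile defines a circular body with smooth boundary,

$$K(f)=\Big\{ru:\ u\in S,\ 0\le r<1,\ \frac{r^2}{1-r^2}\le f(u)\Big\}.$$

Constant profiles give centered balls.

Let $E$ be a complex subspace of dimension $k$, where $1\le k\le n$, and let $\sigma_E$ be the uniform probability measure on $S\cap E$. Since

$$\frac{d}{dr}\Big(\frac{r^2}{1-r^2}\Big)^k=\frac{2k\,r^{2k-1}}{(1-r^2)^{k+1}},$$

polar coordinates give

$$V_k(K(f)\cap E)=b_k\int f^k\,d\sigma_E, \tag{1}$$

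where $b_k>0$ depends only on $k$. In particular, multiplying two profiles by the same number $\lambda>0$ changes neither the ratio of the two volumes nor the ratio of any two corresponding section volumes.

**Lemma.** *For every profile $f$ and all sufficiently large $\lambda$, the body $K(\lambda f)$ is convex in both senses.*

**Proof.** Put $q(z)=|z|^2/f(z/|z|)$ and $q(0)=0$. Then $q(cz)=|c|^2q(z)$ for all $c\in\mathbb C$, and

$$K(\lambda f)=\{z\in\mathbb C^n:\ q(z)+\lambda|z|^2\le\lambda\}. \tag{2}$$

The real Hessian $D^2q$ is continuous and homogeneous of degree $0$ on $\mathbb C^n\setminus\{0\}$. Its operator norm is therefore bounded by some constant $M$.

*Euclidean convexity.* If $2\lambda>M$, then $q(z)+\lambda|z|^2$ has positive definite Hessian away from $0$. It is thus convex on every segment that misses $0$, and by continuity on every segment. By (2), $K(\lambda f)$ is convex.

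*Geodesic convexity.* Identify $z\in B$ with the complex line spanned by $(z,1)\in\mathbb C^n\times\mathbb C$. The group $U(n,1)$ of the Hermitian form $|w|^2-|w_0|^2$ then acts transitively on $B$ by isometries, and the geodesics through $0$ are the diameters [4, Chapter 3]. The diameter $s\mapsto u\tanh s$ lifts to $(u\sinh s,\cosh s)$. Applying $U(n,1)$, we can write every geodesic as $z(s)=w(s)/w_0(s)$, where

$$w''=w,\qquad |w_0|^2-|w|^2=1,\qquad \langle w',w\rangle=w_0'\,\overline{w_0},\qquad |w'|^2-|w_0'|^2=1. \tag{3}$$

Put $g(s)=q(w(s))$. The second identity gives $g=q(z)/(1-|z|^2)$. So $z(s)\in K(\lambda f)$ if and only if $g(s)\le\lambda$.

At a point where $w\neq0$, write $w'=p+v$ with $p\in\mathbb Cw$ and $\langle v,w\rangle=0$. The third identity in (3) gives $|p||w|=|w_0'||w_0|$. Since $|w_0|>|w|$, it follows that $|p|\ge|w_0'|$. The fourth identity then gives $|v|\le1$.

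On the line $\mathbb Cw$, the function $q$ equals $|\cdot|^2/f(w/|w|)$. Hence $D^2q(w)[p,p]\ge m|p|^2$, where $m=2/\max f$. Using $w''=w$ and Euler's identity $Dq(w)[w]=2q(w)$, we obtain

$$g''=2g+D^2q(w)[p+v,p+v]\ \ge\ 2g+m|p|^2-2M|p|-M\ \ge\ 2g-\frac{M^2}{m}-M .$$

Take $2\lambda>M+M^2/m$. Then $g''>0$ wherever $g>\lambda$, so $g$ has no local maximum with value above $\lambda$. A geodesic segment with endpoints in $K(\lambda f)$ therefore stays in $K(\lambda f)$. $\square$

## 4. The counterexample

**Proof of Theorem 2.** Write $\sigma=\sigma_{\mathbb C^n}$. It suffices to find a profile $f$ such that

$$\int f^k\,d\sigma_E<2^k\quad(2\le k=\dim E\le n-1),\qquad\qquad \int f^n\,d\sigma>2^nA. \tag{4}$$

Indeed, by (1) and the Lemma, the body $K=K(\lambda f)$ and the ball $L=K(2\lambda)$ then have all the required properties when $\lambda$ is large.

Fix $T>8^nA$. Put $\delta=T^{1-n}<\frac14$ and $J=[\frac12,\frac12+\delta]$. Choose a smooth function $\psi:\mathbb R\to[1,T]$ that equals $1$ outside $J$ and equals $T$ on the middle third of $J$. Set

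$$f(u)=\psi(|u_1|^2).$$

Recall that on the unit sphere of $\mathbb C^k$, $k\ge2$, the squared modulus of a coordinate has probability density

$$(k-1)(1-x)^{k-2},\qquad 0<x<1. \tag{5}$$

To see this, write a point of the sphere as $(e^{i\theta}\cos\alpha,\ \eta\sin\alpha)$ with $\eta\in S^{2k-3}$ and $0\le\alpha\le\pi/2$. The surface element is $\cos\alpha\,\sin^{2k-3}\alpha\,d\alpha\,d\theta\,d\eta$, and substituting $x=\cos^2\alpha$ gives (5).

*Sections.* Let $2\le k=\dim E\le n-1$. For $u\in E$ we have $u_1=\langle u,a\rangle$, where $a$ is the orthogonal projection of the first basis vector onto $E$. If $a=0$, then $u_1$ vanishes on $E$. Otherwise, the density of $|u_1|^2$ under $\sigma_E$ is a rescaling of (5), so it is non-increasing on $(0,\infty)$. A non-increasing probability density on $(0,\infty)$ is at most $1/x$ at the point $x$, hence at most $2$ on $J$. In both cases $\sigma_E\{|u_1|^2\in J\}\le2\delta$, and so

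$$\int f^k\,d\sigma_E\ \le\ 1+2\delta\,T^k\ \le\ 3\ <\ 2^k .$$

*Volume.* For $k=n$, the density (5) is at least $4^{2-n}$ on $J\subset[0,\frac34]$. Integrating over the middle third of $J$ gives

$$\int f^n\,d\sigma\ \ge\ T^n\cdot\frac{\delta}{3}\cdot4^{2-n}\ >\ \frac{T}{4^n}\ >\ 2^nA .$$

This proves (4), and hence Theorem 2. $\square$

Theorem 2 with $k=n-1$ and $A=1$ is the negative answer for $n\ge3$. Together with Section 2, it proves Theorem 1.
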